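\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The generalised Gibbons--Tsarev system as a commutator equation]{The generalised Gibbons--Tsarev system\\ as a commutator equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arsie, Lorenzoni, Perletti and van Gemst that regular non-semisimple $F$-manifolds yield no non-diagonalisable reductions of the dKP equation. The first half of their generalised Gibbons--Tsarev system says that a commutator plus a matrix of rank one is a multiplication operator. All the constraints they found on its solutions follow by taking a trace and reading off one row per Jordan block. The trace argument also applies to reductions for which no $F$-manifold structure is assumed.
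\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Gibbons and Tsarev \cite{GT} showed that the Benney chain, and with it the dispersionless KP (dKP) equation, has large families of reductions to diagonal systems of hydrodynamic type. The characteristic velocities $\mu^1,\dots,\mu^n$ of such a reduction and the dKP field $V$ are related by the \emph{Gibbons--Tsarev system}
\begin{equation}\label{GT}
\pa_i\mu^j=\frac{\pa_iV}{\mu^i-\mu^j},\qquad
\pa_i\pa_jV=\frac{2\,\pa_iV\,\pa_jV}{(\mu^i-\mu^j)^2},\qquad i\neq j.
\end{equation}
The existence of such families was later turned into a test of integrability \cite{FK}.

Reductions with Jordan blocks occur for linearly degenerate equations \cite{XF}, but they were not expected for dKP. Diagonalisability of Benney reductions is already stated in \cite{GT}, and Pavlov remarked in \cite[Section 5]{P} that a direct computation excludes non-diagonalisable reductions with multiple roots. A proof for any number of blocks of any size was given by Arsie, Lorenzoni, Perletti and van Gemst \cite{ALPG}. They consider reductions $u_y=\mu\circ u_x$, where $\circ$ is the product of a regular $F$-manifold with structure functions $c^i_{jk}$ and unit $e$, and obtain the \emph{generalised Gibbons--Tsarev system}
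\begin{subequations}\label{gGT}
\begin{align}
(\mathcal L_\mu c^i_{hj}-c^i_{js}c^s_{ht}[e,\mu]^t)\mu^h&=e(V)\delta^i_j-e^i\pa_jV,\label{gGTa}\\
(c^s_{ih}\pa_s\pa_jV-c^s_{jh}\pa_s\pa_iV)\mu^h&=(c^h_{sj}\pa_i\mu^s-c^h_{si}\pa_j\mu^s)\pa_hV.\label{gGTb}
\end{align}
\end{subequations}
Their main result \cite[Propositions 4.1 and 4.2]{ALPG} is that $V$ cannot depend on any coordinate of a block of size at least two. Moreover, the eigenvalues of $\mu\circ$ depend only on the first coordinate of each block, and together with $V$ they satisfy \eqref{GT}. The derivation of \eqref{gGT} in \cite{ALPG} uses the connections of \cite{LPG}. Its analysis takes five steps, with two descending inductions and term-by-term cancellations of multiple sums.

Our aim is to prove all of these statements in a few lines. Let $L=\mu\circ$ and let $J$ be the Jacobian matrix of $\mu$ in canonical coordinates. We observe that \eqref{gGTa} is the matrix equation
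\[
[L,J]+e\,dV=w\circ
\]
for some vector field $w$. The commutator disappears when we multiply by any $X\circ$ and take the trace. For a single block, this trace and the first row of the equation give the theorem. The general case follows by restricting to one block at a time. The matrix equation itself comes from cross-differentiating the two flows, so no connection is needed.

The sums of equations formed in Steps 1 and 5 of the proof of \cite[Proposition 4.2]{ALPG} are, in hindsight, components of this trace and of the first row. What we add is the commutator form, which makes their cancellations automatic and removes the inductions. Taking traces in a commutator equation with a term of rank one is a classical device, familiar from Calogero--Moser matrices \cite{KKS,W}. No result of \cite{ALPG} is used below.

Section \ref{sec:F} fixes the notation. In Section \ref{sec:gGT} we put \eqref{gGT} in matrix form and derive it from the definition of a reduction. Section \ref{sec:main} contains the proof, first for one block (Proposition \ref{one}) and then in general (Proposition \ref{many} and Theorem \ref{main}). Section \ref{sec:free}, which is not needed for the rest, treats reductions defined by arbitrary matrices. Section \ref{sec:concl} contains some closing comments.

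\section{Regular $F$-manifolds}\label{sec:F}
An \emph{$F$-manifold} \cite{HM} carries a commutative associative product $\circ$ on vector fields, with unit $e$, such that $\mathcal L_{X\circ Y}\circ=X\circ(\mathcal L_Y\circ)+Y\circ(\mathcal L_X\circ)$. It is \emph{regular} if it is endowed with a vector field $E$ such that $\mathcal L_E\circ=\circ$ and $E\circ$ has one Jordan block for each eigenvalue.

\begin{theorem}[\cite{DH}]
Suppose that, near a point of a regular $n$-dimensional complex $F$-manifold, $E\circ$ has $r$ Jordan blocks of sizes $m_1,\dots,m_r$. Then there are local coordinates $u^{i(\alpha)}$, with $1\le\alpha\le r$ and $1\le i\le m_\alpha$, in which
\begin{equation}\label{DH}
e=\sum_\alpha\pa_{1(\alpha)},\qquad
\pa_{i(\alpha)}\circ\pa_{j(\beta)}=\delta_{\alpha\beta}\,\pa_{(i+j-1)(\alpha)},
\end{equation}
where $\pa_{k(\alpha)}=0$ for $k>m_\alpha$.
\end{theorem}

As in \cite{ALPG}, we work locally in these canonical coordinates. Only \eqref{DH} is used, and the arguments are the same for holomorphic and for smooth real data. Vectors are columns and differentials are rows. Thus $dV\,L$ is a one-form, and $e\,dV$ is the matrix $X\mapsto dV(X)e$.

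By \eqref{DH}, each multiplication operator $X\circ$ is block diagonal. Its block $\alpha$ is lower triangular, with $X^{1(\alpha)}$ on the diagonal and $X^{2(\alpha)}$ just below it. In particular,
\begin{equation}\label{row}
du^{1(\alpha)}\,(X\circ)=X^{1(\alpha)}du^{1(\alpha)},\qquad \tr(X\circ)=\sum_\alpha m_\alpha X^{1(\alpha)}.
\end{equation}

Throughout Sections \ref{sec:F}--\ref{sec:main}, the vector field $\mu$ satisfies the standing assumption of \cite{ALPG}:
\begin{equation}\label{reg}
\mu^{1(\alpha)}\neq\mu^{1(\beta)}\quad\text{for }\alpha\neq\beta,\qquad\quad
\mu^{2(\alpha)}\neq0\quad\text{for }m_\alpha\ge2.
\end{equation}
We write $L=\mu\circ$ and $J=(\pa_j\mu^i)$.

\begin{remark}\label{cent}
A matrix $C$ commuting with $L$ is a multiplication operator. Indeed, by \eqref{reg} the minimal polynomial of $L$ has degree $n$, so the polynomials in $L$ fill the $n$-dimensional space of operators $X\circ$. Hence $CX=C(X\circ e)=X\circ Ce$ for all $X$.
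\end{remark}

\section{The generalised Gibbons--Tsarev system in matrix form}\label{sec:gGT}
\subsection{The commutator equation}
Since $c^i_{jk}$ and $e^i$ are constant, we have $[e,\mu]=Je$ and
\[
(\mathcal L_\mu\circ)(\mu,X)=\mu\circ JX+(J\mu)\circ X-J(\mu\circ X).
\]
Therefore \eqref{gGTa} reads $[L,J]+e\,dV=w\circ$, with $w=e(V)e+\mu\circ Je-J\mu$. Conversely, if this equation holds for some $w$, applying it to $e$ shows that $w$ is given by this formula. Equation \eqref{gGTb} is the expanded form of $\pa_j(c^s_{ih}\mu^h\pa_sV)=\pa_i(c^s_{jh}\mu^h\pa_sV)$. We have obtained the following.

\begin{proposition}\label{matrix}
The pair $(\mu,V)$ solves \eqref{gGT} if and only if, for some vector field $w$,
\begin{subequations}\label{M}
\begin{align}
[L,J]+e\,dV&=w\circ,\label{Ma}\\
d(dV\,L)&=0.\label{Mb}
\end{align}
\end{subequations}
\end{proposition}

\subsection{Regular reductions of dKP}
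We write the dKP equation as
\begin{equation}\label{dKP}
V_y=W_x,\qquad W_y=V_t-VV_x.
\end{equation}

\begin{definition}
A \emph{regular reduction} of dKP is a pair of commuting flows
\[
u_y=\mu\circ u_x,\qquad u_t=\lambda\circ u_x,
\]
together with functions $V(u)$ and $W(u)$ for which \eqref{dKP} holds identically in $u$ and $u_x$. As in \cite[Proposition 3.1]{ALPG}, it is \emph{non-trivial} if $V$ depends on every coordinate.
\end{definition}

Let $\Lambda=\lambda\circ$ and let $J_\lambda$ be the Jacobian matrix of $\lambda$. With $X=u_x$, the chain rule gives
\[
u_{yt}=(J\Lambda X+LJ_\lambda X)\circ X+\mu\circ\lambda\circ u_{xx},
\]
and the same formula with $\mu$ and $\lambda$ exchanged gives $u_{ty}$. Thus
\[
u_{yt}-u_{ty}=\bigl([L,J_\lambda]X-[\Lambda,J]X\bigr)\circ X.
\]
The vectors $X$ invertible for $\circ$ are dense, so the last factor can be cancelled. Hence the data form a reduction exactly when
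\begin{equation}\label{R}
[L,J_\lambda]=[\Lambda,J],\qquad dW=dV\,L,\qquad dW\,L=dV\,\Lambda-V\,dV.
\end{equation}
The first condition is a matrix form of the commutativity conditions studied in \cite{LPR,LPG}.

\begin{proposition}\label{red}
If a regular reduction has $\pa_{m_\alpha(\alpha)}V\neq0$ for all $\alpha$, then $\lambda=\mu\circ\mu+Ve$ and $(\mu,V)$ solves \eqref{M}.
\end{proposition}

\begin{proof}
The second equation of \eqref{R} gives \eqref{Mb}. Together with the third it gives
\[
dV\bigl((\lambda-\mu\circ\mu-Ve)\circ X\bigr)=0\qquad\text{for all }X.
\]
The bilinear form $dV(X\circ Y)$ is non-degenerate, because its block $\alpha$ has $\pa_{m_\alpha(\alpha)}V$ on the antidiagonal and zeros below it. So $\lambda=\mu\circ\mu+Ve$. Then $\Lambda=L^2+VI$ and $J_\lambda=2LJ+e\,dV$, and
\[
0=[L,J_\lambda]-[\Lambda,J]=2L[L,J]+[L,e\,dV]-L[L,J]-[L,J]L=\bigl[L,\,[L,J]+e\,dV\bigr].
\]
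Remark \ref{cent} now gives \eqref{Ma}.
\end{proof}

\section{Non-existence of reductions with Jordan blocks}\label{sec:main}
\subsection{A single block}
Here $r=1$, and we omit the block label.

\begin{proposition}\label{one}
If $n\ge2$, every solution of \eqref{gGT} satisfies
\begin{itemize}
\item[(i)] $dV=0$;
\item[(ii)] $\pa_j\mu^1=0$ for $2\le j\le n$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the form \eqref{M} of the system and put $S=L-\mu^1I$.

\textsc{Step 1: the trace.} Multiply \eqref{Ma} by $X\circ$ and take the trace. The commutator contributes nothing, since $X\circ$ commutes with $L$. By \eqref{row}, what remains is $dV(X)=nX^1w^1$, that is,
\[
dV=n\,w^1du^1.
\]
In particular $dV\,S=0$. So $dV\,L=\mu^1dV$, and \eqref{Mb} becomes $d\mu^1\wedge dV=0$.

\textsc{Step 2: the first row.} By \eqref{row}, the first row of \eqref{Ma} is $\mu^1d\mu^1-d\mu^1L+dV=w^1du^1$. By Step 1 this is
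\begin{equation}\label{key}
d\mu^1\,S=\frac{n-1}{n}\,dV.
\end{equation}
At a point where $dV\neq0$, the form $d\mu^1$ would be a multiple of $dV$. The left side of \eqref{key} would then vanish and the right side would not. Hence $dV=0$ and $d\mu^1\,S=0$. Since $\mu^2\neq0$, the image of $S$ is spanned by $\pa_2,\dots,\pa_n$, which gives (ii).
\end{proof}

\subsection{Several blocks}
An \emph{$\alpha$-leaf} is a submanifold on which all coordinates outside block $\alpha$ are constant. It carries the one-block product of size $m_\alpha$, and the components of $\mu$ in block $\alpha$ define a vector field on it satisfying \eqref{reg}.

The systems \eqref{M} and \eqref{R} restrict to the same systems on every $\alpha$-leaf. To see this, take the $(\alpha,\alpha)$ block of each matrix equation and pull back each equation between forms. All multiplication operators are block diagonal, and the $(\alpha,\alpha)$ block of a Jacobian matrix is the Jacobian matrix along the leaf.

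\begin{proposition}\label{many}
Every solution of \eqref{gGT} has the following properties.
\begin{itemize}
\item[(i)] $\pa_{j(\alpha)}V=0$ for all $\alpha$ and $2\le j\le m_\alpha$.
\item[(ii)] $\pa_{j(\beta)}\mu^{1(\alpha)}=0$ for all $\alpha,\beta$ and $2\le j\le m_\beta$.
\item[(iii)] The Gibbons--Tsarev system holds in the variables $u^{1(\alpha)}$: for $\alpha\neq\beta$,
\begin{align}
\pa_{1(\beta)}V&=(\mu^{1(\beta)}-\mu^{1(\alpha)})\,\pa_{1(\beta)}\mu^{1(\alpha)},\label{GT1}\\
\pa_{1(\alpha)}\pa_{1(\beta)}V&=\frac{2\,\pa_{1(\alpha)}V\,\pa_{1(\beta)}V}{(\mu^{1(\alpha)}-\mu^{1(\beta)})^2}.\label{GT2}
\end{align}
\item[(iv)] $\pa_{1(\alpha)}V=0$ whenever $m_\alpha\ge2$.
\end{itemize}
\end{proposition}

\begin{proof}
Proposition \ref{one}, applied on the $\alpha$-leaves with $m_\alpha\ge2$, gives (i), (iv) and the case $\beta=\alpha$ of (ii).

Let $\beta\neq\alpha$. By \eqref{row}, row $1(\alpha)$ of \eqref{Ma}, evaluated on vectors of block $\beta$, is
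\[
d\mu^{1(\alpha)}\,(L-\mu^{1(\alpha)}I)=dV.
\]
If $m_\beta=1$, this is \eqref{GT1}. If $m_\beta\ge2$, then $dV$ vanishes on block $\beta$, and $L-\mu^{1(\alpha)}I$ is invertible there. So $d\mu^{1(\alpha)}$ vanishes on that block too. This completes (ii), and both sides of \eqref{GT1} are zero.

Finally, $dV\,L=\sum_\alpha\mu^{1(\alpha)}\pa_{1(\alpha)}V\,du^{1(\alpha)}$ by (i). This form is closed, so
\[
(\mu^{1(\alpha)}-\mu^{1(\beta)})\,\pa_{1(\alpha)}\pa_{1(\beta)}V
=\pa_{1(\alpha)}\mu^{1(\beta)}\,\pa_{1(\beta)}V-\pa_{1(\beta)}\mu^{1(\alpha)}\,\pa_{1(\alpha)}V.
\]
Substituting \eqref{GT1} gives \eqref{GT2}.
\end{proof}

\begin{theorem}\label{main}
In every regular reduction of dKP, $\pa_{m_\alpha(\alpha)}V$ vanishes identically for each block with $m_\alpha\ge2$. Hence a non-trivial regular reduction has a semisimple product and is diagonal.
\end{theorem}

\begin{proof}
Suppose that $m_\alpha\ge2$ and $\pa_{m_\alpha(\alpha)}V\neq0$ at some point. Restricting \eqref{R} to the $\alpha$-leaf through this point gives a one-block reduction. Near the point it solves \eqref{M}, by Proposition \ref{red}. Proposition \ref{one} then makes $V$ locally constant on the leaf, a contradiction.
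\end{proof}

\section{Reductions without an $F$-manifold structure}\label{sec:free}
We now let $L(u)$ and $B(u)$ be arbitrary $n\times n$ matrices. In place of the hypothesis of Proposition \ref{red} we assume that
\begin{equation}\label{cyc}
dV,\ dV\,L,\ \dots,\ dV\,L^{n-1}\quad\text{are linearly independent at every point.}
\end{equation}
Write $L_X=X^k\pa_kL$, and similarly for $B$. The Nijenhuis torsion of $L$ is
\[
N_L(X,Y)=L_{LX}Y-L_{LY}X-L(L_XY-L_YX).
\]
Step 1 below ends with a linear algebra argument from \cite[Section 2]{AL}, which we repeat. Step 2 adapts the trace identities for $N_L$ that are standard in Nijenhuis geometry \cite{BKM}.

\begin{theorem}\label{free}
Suppose that the flows $u_y=Lu_x$ and $u_t=Bu_x$ commute, that $V(u)$ and $W(u)$ satisfy \eqref{dKP} identically in $u$ and $u_x$, and that \eqref{cyc} holds. Then $L$ has $n$ distinct complex eigenvalues on a dense open set.
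\end{theorem}

\begin{proof}
\textsc{Step 1: the torsion.} The flows commute if and only if $LB=BL$ and
\[
L_{BX}X+LB_XX=B_{LX}X+BL_XX\qquad\text{for all }X.
\]
Equation \eqref{dKP} gives $dV(B-L^2-VI)=0$. Multiplying on the right by powers of $L$ and using \eqref{cyc}, we get $B=L^2+VI$. Substituting this in the last display gives $T(X,LX)=0$, where
\[
T(X,Y)=N_L(X,Y)-dV(X)Y+dV(Y)X.
\]
Since $T$ is skew-symmetric, polarisation gives $T(LX,Y)=T(X,LY)$. By \eqref{cyc}, $L$ has a cyclic vector $\xi$ at each point. The expression $T(L^a\xi,L^b\xi)$ is both symmetric and skew-symmetric in $a,b$, so $T=0$. For fixed $X$, with $G$ the matrix $Y\mapsto L_YX$, this says
\begin{equation}\label{T}
L_{LX}-LL_X+[L,G]-dV(X)I+X\,dV=0.
\end{equation}

\textsc{Step 2: the trace.} The number $r$ of distinct eigenvalues of $L$ is lower semicontinuous and bounded, so it is locally constant on a dense open set. Near a point $p$ of this set, the eigenvalues $\ell_1,\dots,\ell_r$ are smooth and have constant multiplicities $m_\alpha$. Put $f(z)=\prod_\alpha(z-\ell_\alpha(p))$. If $g$ is a polynomial divisible by $f$ and $\Phi'=g$, then at $p$, for every vector $Z$,
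\[
\tr\bigl(g(L)L_Z\bigr)=Z\bigl(\tr\Phi(L)\bigr)=\sum_\alpha m_\alpha\,g(\ell_\alpha)\,Z(\ell_\alpha)=0.
\]
Multiply \eqref{T} by $f(L)$ and take the trace at $p$. The first two terms vanish by the formula just proved. The third vanishes because $f(L)$ commutes with $L$, and the fourth because $f(L)$ is nilpotent. We are left with $dV\,f(L)=0$. Since $f$ is monic of degree $r$, condition \eqref{cyc} forces $r=n$.
\end{proof}

\begin{remark}
The dense open set need not be the whole domain. The flows $V_y=W_x$, $W_y=-VV_x$ and $V_t=W_t=0$ form a reduction satisfying \eqref{cyc}. Its matrix $L=\left(\begin{smallmatrix}0&1\\-V&0\end{smallmatrix}\right)$ is a Jordan block along $V=0$.
\end{remark}

\section{Conclusions}\label{sec:concl}
The obstruction to Jordan blocks is the term $e\,dV$ in
\[
[L,J]+e\,dV=w\circ,\qquad d(dV\,L)=0.
\]
Because of this term, the trace forces $dV$ to vanish on nilpotent vectors, and the rest of the theorem follows from the leading rows and the closedness condition. For the reductions of Pavlov's chain constructed in \cite[Section 5]{ALPG}, equation \eqref{gGTa} is replaced by the condition that $\mu$ be an eventual identity. Then $[L,J]$ is itself a multiplication operator, and the trace imposes no condition on $V$. This agrees with the existence, for that chain, of reductions with Jordan blocks of every size.

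\end{document}
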